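\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf Instanton--antiinstanton asymptotics of\\[1mm]
QCD perturbation theory beyond $N_f=N_c$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The instanton--antiinstanton contribution to large orders of perturbation theory for QCD correlators has been known for $N_f\le N_c$. We find it for $N_f>N_c$ as well, up to $N_f=10$ for three colours. The divergence of the orientation integral, which was regarded as the obstacle, affects only regular terms of the Borel function.

For the scalar gluonic correlator we also find the complete $\log n/n$ correction. It contains the anomalous dimension of the instanton vertex, which was omitted before. At $N_f=N_c=3$ its coefficient changes from $-22$ to $-2.45$.

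The $SU(3)$ averages are reduced to single integrals of elementary functions. As an application we obtain the pair-induced asymptotics of $R_{e^+e^-\to hadrons}$ with four and five flavours, and hence of the non-singlet hadronic $Z$ width.
\end{abstract}

\section{Introduction. Pairs and light quarks}

This paper determines the instanton-induced growth of perturbative coefficients when there are more massless flavours than colours. Put
\[
a=\frac{\alpha_s(q)}{4\pi},\qquad b=\frac{11}{3}N_c-\frac23N_f,\qquad
b'=\frac{34}{3}N_c^2-\frac{13}{3}N_cN_f+\frac{N_f}{N_c}.
\]
Let $t$ be the Borel variable conjugate to $1/a$. Renormalons lie at integer multiples of $1/b$ and govern the very high orders \cite{Beneke}. The semiclassical method of Lipatov \cite{Lipatov} gives a further singularity at $t=1$, due to an instanton--antiinstanton pair.

Balitsky \cite{Balitsky} calculated this singularity for $R_{e^+e^-\to hadrons}$ at $N_f<N_c$. He showed that it comes from a small instanton inside a large antiinstanton. Silvestrov \cite{S} treated $N_f\le N_c$, including the borderline case, for
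\begin{equation}\label{corr}
\Pi(q)=\int d^4x\,e^{iqx}\av{j(x)j(0)}=q^4\sum_n\Pi_na^n,\qquad
j=\frac{3\alpha_s}{4\pi}\left[G^a_{\mu\nu}\right]^2 .
\end{equation}
Faleev and Silvestrov \cite{FS} did the same for vector currents.

In \cite{S,FS} the integral over the relative colour orientation diverges for $N_f>N_c$, and both papers name the $Z$ width as a problem beyond their method. Velkovsky and Shuryak \cite{VS} met the same divergence in a saddle-point estimate of the vacuum energy, at fixed sizes and with $SU(2)$ orientations only. They called it an artefact of the dipole approximation and avoided it by a complex contour. They did not show that the result survives the higher terms of the interaction, which dominate exactly where the divergence occurs.

Our result for the pair-induced part of $\Pi_n$, valid whenever $b>4$, is
\begin{equation}\label{main}
\boxed{\;\Pi_n=K\,\Gamma(n+4N_c+\nu)\left\{M-\left[\Bigl(2N_cb-\frac{b'}2\Bigr)M+\frac{M'}2\right]\frac{\log n}{n}+O\Bigl(\frac1n\Bigr)\right\}\;}
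\end{equation}
where $\nu=\frac{11}{6}(N_c-N_f)$. The constants $K$, $M$ and $M'$ are given in (\ref{K}), (\ref{M}) and (\ref{Mp}), and are finite for either sign of $\nu$. For $N_f\le N_c$ the leading term is the known one. (At $N_f=N_c=3$ it is proportional to $(n+11)!$, as in \cite{FS}. The preprint version of \cite{S} has $(n+12)!$.) The term $M'$ is new for all $N_f$. In \cite{S} the whole logarithm was assumed to come from the running coupling in the antiinstanton density. This turns out to be false.

The calculation is semiclassical and has the same status as those of \cite{Balitsky,S,FS}. The Borel function is the distribution of the action. The pair-induced asymptotics is read off term by term from the non-analytic terms which weakly interacting pairs produce in this function as $t\to1$ from below. Renormalons, condensates and any other stationary points of the action are separate contributions. We do not calculate the $1/n$ term without a logarithm. It may be large \cite{FS}, so (\ref{main}) should not be used at low orders.

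\section{The pair}

We describe the orientations of the instanton and antiinstanton by $N_c\times2$ matrices $w$ and $v$ with $w^+w=v^+v=1$. Then $O=v^+w$ is the $2\times2$ corner of the relative orientation $U\in SU(N_c)$. From now on $\av{\dots}$ is the Haar average over $U$. We use the notation
\[
\tau=\Tr O,\quad X=|\tau|^2,\quad T=\Tr OO^+,\quad \Delta=\det O,\quad
W=\mathrm{Re}\,(\Delta\bar\tau^2),
\]
and $w_i=w\sigma_iw^+$, $v_i=v\sigma_iv^+$. Repeated indices are summed. All traces below follow from
\begin{equation}\label{fierz}
\sigma_iZ\sigma_i=2\Tr Z-Z,\qquad \sigma_i\Tr(\sigma_iZ)=2Z-\Tr Z,\qquad O^2=\tau O-\Delta .
\end{equation}

For sizes $\rho_I\ll\rho_A$ and separation $R$ the action is $(1-\xi h)/a$, where \cite{Balitsky,S}
\begin{equation}\label{h}
\xi=\frac{\rho_I^2\rho_A^2}{(R^2+\rho_A^2)^2},\qquad h=\Tr v_iw_i=2X-T .
\end{equation}
The almost zero modes of each flavour give a factor $4\xi^{3/2}X$. The instanton density is $d(\rho)=A(2\pi/\alpha_s)^{2N_c}e^{-2\pi/\alpha_s}$, with the coupling taken at $1/\rho$. In the $\overline{\rm MS}$ scheme (see \cite{FS})
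\[
A=\frac{2e^{5/6}\,e^{-1.511374N_c+0.291746N_f}}{\pi^2(N_c-1)!\,(N_c-2)!}.
\]
The Fourier transform of $j$ in the instanton field is $3(q\rho_I)^2K_2(q\rho_I)$. Including a factor 2 for the interchange of the pseudoparticles, one has
\[
\Pi=18\int\frac{d\rho_I}{\rho_I^5}\frac{d\rho_A\,d^4R}{\rho_A^5}\,d(\rho_I)d(\rho_A)\,
(q\rho_I)^4K_2^2(q\rho_I)\,\av{(4\xi^{3/2}X)^{N_f}e^{\xi h/a}} .
\]
Let $L=\log(1/\xi)$, so that $L=2\log(\rho_A/\rho_I)+O(1)$. Two-loop running gives
\begin{equation}\label{run}
d(\rho_A)=d(\rho_I)\Bigl(\frac{\rho_A}{\rho_I}\Bigr)^b
\Bigl[1-\Bigl(2N_cb-\frac{b'}2\Bigr)aL+\dots\Bigr].
\end{equation}
We trade $R$ for $\ell=\rho_I/\sqrt\xi$, using $d^4R=\pi^2\rho_A^2(\ell-\rho_A)\,d\ell$. Integration over $\rho_A<\ell$ and over $\rho_I$ gives the leading-order formula of \cite{S},
\begin{gather}
\Pi=Kq^4a^{-4N_c}\int\frac{d\xi}{\xi^{1+\nu}}\,\av{X^{N_f}e^{-(1-\xi h)/a}},\label{lead}\\
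K=9\pi^2\,2^{2(b+N_f-2N_c)-3}A^2\,\frac{\Gamma(b+2)\Gamma(b)\Gamma^2(b-2)}{\Gamma(2b)} .\label{K}
\end{gather}
At fixed small $\xi$ the region $\rho_A\lesssim\rho_I$ has relative weight $\xi^{(b-2)/2}$. The condition $b>4$ makes this smaller than $\xi$. The sign of $N_f-N_c$ has played no role so far.

\section{The Borel function}

Changing variables from $\xi$ to $t=1-\xi h$ in (\ref{lead}) produces $\av{X^{N_f}\theta(h)h^\nu}$. For $N_f>N_c$ we have $\nu<-1$, and for three colours, for example, this diverges at $h=0$. Near $h=0$ the dipole term is not the leading term of the interaction. We therefore keep all corrections and study
\begin{equation}\label{B}
B(t)=\int_0^\infty\frac{d\xi}{\xi^{1+\nu}}\,\eta(\xi)\,
\av{\tilde f(\xi,U)\,\delta\bigl(t-1+\xi\tilde h(\xi,U)\bigr)} ,
\end{equation}
with $\Pi=Kq^4a^{-4N_c}\int dt\,e^{-t/a}B(t)$. Here $\eta$ is a smooth cutoff, equal to 1 near $\xi=0$ and to 0 beyond a small $\xi_0$. The functions $\tilde h=h+\dots$ and $\tilde f=X^{N_f}+\dots$ have semiclassical expansions in $\xi^pL^k$, $p>0$, with coefficients smooth in $U$. We do not assume that these coefficients vanish at $h=0$. Their dependence on $R/\rho_A$ and $q\rho_I$ is only parametric and is not shown. Loop corrections to $\tilde f$ are treated in the same way, order by order in $a$.

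We first show that \emph{a stationary point of $h$ with $h=0$ must have $O=0$}. By (\ref{h}), stationarity under colour rotations of $w$ means $[w_i,v_i]=0$. This reads $wZ^+v^+=vZw^+$ with $Z=2\tau-O$. Multiplying by $v^+$ on the left, and by $v$ or $w$ on the right, we get
\[
\bar\tau O=\tau O^+,\qquad OZ^+O=Z .
\]
If $\tau=0$, then $h=-T$, and $h=0$ gives $O=0$. Otherwise we choose the irrelevant phase of $O$ so that $\tau>0$. Then $O$ is Hermitian, with eigenvalues $o_1,o_2$ obeying
\[
(1-o_1^2)(o_1+2o_2)=(1-o_2^2)(o_2+2o_1)=0 .
\]
The equation $h=o_1^2+4o_1o_2+o_2^2=0$ requires $o_1/o_2=-2\pm\sqrt3$. The linear factors are then nonzero, so $|o_1|=|o_2|=1$. This contradicts the value of the ratio.

It follows that, for small $\xi_0$ and $y_0$, the distribution
\[
p(\xi,y)=\av{\tilde f\,\delta(y-\tilde h)}
\]
\emph{is smooth in $y$ on the closed interval $[0,y_0]$}, and has there an expansion in $\xi^pL^k$ with smooth coefficients. For $N_c\le3$ the planes spanned by $v$ and $w$ intersect, so $O\ne0$. Thus $\tilde h$ can be taken as one of the coordinates on the group near $h=0$, which proves the statement.

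For $N_c\ge4$ we must also examine $O=0$, near which the Haar density of $O$ is smooth. At this point the two fields lie in commuting subgroups and do not interact, so $\tilde h=0$ for all $\xi$. The point remains stationary by the symmetry $O\to e^{i\gamma}O$. With $O=z_0+i\vec z\cdot\vec\sigma$ we have $h=6|z_0|^2-2|\vec z|^2$, and the Morse lemma brings $\tilde h$ to the same form. A smooth weight, averaged over the phase of $z_0$, is a smooth function of $|z_0|^2$. The delta function sets $|z_0|^2=(y+2|\vec z|^2)/6$. For $y\ge0$ this puts no restriction on $\vec z$, so the remaining integral is again smooth in $y$.

Now define
\[
\chi_s(y)=\frac{\theta(y)\,y^s}{\Gamma(1+s)},\qquad
\chi_s'=\chi_{s-1},\qquad y\chi_s=(s+1)\chi_{s+1}.
\]
For large $\mathrm{Re}\,s$ the Mellin transform of (\ref{B}) in $\epsilon=1-t$ is
\begin{equation}\label{mellin}
\int_0^\infty d\epsilon\,\epsilon^sB(1-\epsilon)=\Gamma(1+s)\,\Phi(s),\qquad
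\Phi(s)=\int_0^\infty d\xi\,\eta\,\xi^{s-\nu-1}\av{\tilde f\chi_s(\tilde h)} .
\end{equation}
We analyse it in the standard way (cf.\ \cite{BS}), splitting $p$ smoothly into a part with $y<y_0$ and a part with $y>y_0/2$.

In the first part we integrate by parts in $y$ repeatedly. This shows that its contribution to $\av{\tilde f\chi_s(\tilde h)}$ is entire in $s$. It also shows that its contribution to (\ref{mellin}) falls faster than any power of $\mathrm{Im}\,s$, so the contour of the inverse transform can be moved to the left. The contribution of the second part is obviously entire. There $\epsilon=\xi\tilde h$ can replace $\xi$ as a variable, and the expansion in $\epsilon$ follows directly. Altogether, as $t\to1$ from below,
\begin{equation}\label{res}
B(t)\sim\sum\mathrm{Res}\;\Gamma(1+s)\,(1-t)^{-s-1}\,\Phi(s).
\end{equation}

There are two families of poles. Those of $\Phi$ come from the endpoint $\xi=0$. They lie at $s=\nu$ and $s=\nu-p$, and their coefficients do not depend on $\eta$. Those of $\Gamma(1+s)$ lie at $s=-1,-2,\dots$, and their residues involve all $\xi$ up to the cutoff. For $\nu<-1$ the second family comes first. The value of $B$ near $t=1$ is then dominated by overlapping pairs, as observed in \cite{S,FS}.

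These poles, however, give only the integer powers $1,\ 1-t,\ (1-t)^2,\dots$, and drop out of the large orders. Indeed,
\[
\Gamma(1+s)(1-t)^{-s-1}=\sum_k\Gamma(k+1+s)\,\frac{t^k}{k!},
\]
and the Borel integral turns $t^k/k!$ into $a^{k+1}$. Hence (\ref{res}) becomes
\begin{equation}\label{master}
\Pi_n\sim K\sum\mathrm{Res}\;\Gamma(n+4N_c+s)\,\Phi(s).
\end{equation}
The factor $\Gamma(1+s)$ has disappeared, and only the poles of $\Phi$ contribute. This remains true when poles of the two families coincide. The pole at $s=\nu$ gives the leading term of (\ref{main}), with
\begin{equation}\label{M}
M=\av{X^{N_f}\chi_\nu(h)} .
\end{equation}
This is the value at $s=\nu$ of an entire function of $s$.

Equation (\ref{master}) also controls the corrections. Inserting $a^r\xi^jL^kE(U)$ in place of $X^{N_f}$ in (\ref{lead}) gives a pole of order $k+1$ at $s=\nu-j$. Its leading contribution to $\Pi_n$ is
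\begin{equation}\label{rule}
K\,\Gamma(n+4N_c+\nu)\,\frac{\log^kn}{n^{r+j}}\,\av{E\chi_{\nu-j}(h)} .
\end{equation}
Corrections to the action obey the same rule once the exponential is expanded, because $\chi_s'=\chi_{s-1}$. Thus $a$ and $\xi$ both count as $1/n$, whatever the sign of $\nu$.

\section{The logarithmic correction}

By (\ref{rule}), $\lambda=\xi/a$ is of order one. We need all terms of relative order $aL$ at fixed $\lambda$. These include terms $\xi L$ in the determinants and $\xi^2L$ in the classical action. The renormalization group gives all of them at once.

On the scale $\rho_A$ the instanton with the two currents is pointlike. It can be replaced by local operators normalized at $\mu=1/\rho_I$, with coefficients that do not depend on $\rho_A$. The leading operators sum to the familiar vertex \cite{tH,CDG,SVZ}
\begin{equation}\label{V}
V=\prod_{f=1}^{N_f}(\bar\psi_fw)(w^+\psi_f)\,
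\exp\Bigl\{\mathrm{const}\,\frac{\rho_I^2}{a}\,\Tr w_i\mathcal G_i\Bigr\},
\end{equation}
averaged over $w$. The column index of $w$ is contracted with the spinor index. The $\mathcal G_i$ are the three chiral components of $gG_{\mu\nu}$. All fields in (\ref{V}) carry spinor indices of the same type. In the antiinstanton $\psi_f\propto v$ and $\mathcal G_i\propto v_i$, so $V$ becomes proportional to $X^{N_f}e^{\lambda h}$, as in (\ref{lead}).

Other operators are suppressed. A field strength without a factor $1/a$ costs $\xi$, and an extra quark pair costs $\xi^{3/2}$. A derivative costs $\xi^{1/2}$. Since $\Pi$ may be averaged over the direction of $q$, only Lorentz scalars contribute, and one derivative cannot form a scalar with the fields of (\ref{V}). These operators therefore give $O(1/n)$. A logarithm would cost them a further power of $a$.

Matrix elements in the antiinstanton contain no large logarithm if the operators are normalized at $1/\rho_A$. Apart from (\ref{run}), the only source of $aL$ is thus the evolution of $V$. Writing $\mu\,dV/d\mu=-a\gamma V$, we have
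\begin{equation}\label{evol}
V(1/\rho_I)=\Bigl(1-\frac{aL}{2}\gamma+\dots\Bigr)V(1/\rho_A).
\end{equation}

At one loop, operators with spinor indices of one type mix only among themselves \cite{CS}. Axial charge and dimension then fix the numbers of quarks and gluons. So $\gamma$ is a sum of one-body and two-body terms. The two-body terms are partial waves of tree amplitudes \cite{CW} (see \cite{BFHZ} for the planar kernels).

Let $\mathcal T=T_1^aT_2^a$ be the product of the colour generators of two fields, and $J$ their total spin. Let $x=\sin^2(\theta/2)$, where $\theta$ is the scattering angle. For two quarks of equal helicity the amplitude is $-2g^2\mathcal T/x$. For two gluons the crossed pole doubles this term and cancels the symmetry factor $1/2$. In both cases
\begin{equation}\label{k1}
\gamma_{12}=4\mathcal T\int_0^1\frac{dx}{x}\,[P_J(1-2x)-1]
=0,\ -8\mathcal T,\ -12\mathcal T\qquad(J=0,1,2).
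\end{equation}
For a gluon and a quark the amplitude is $-2g^2\sqrt{1-x}\,[\mathcal T/x+(\mathcal T+\mathcal S)/(1-x)]$, where $\mathcal S$ maps $\mathcal G^a\psi$ to $t^at^b\mathcal G^b\psi$. The Wigner functions are $\sqrt{1-x}$ for $J=\frac12$ and $\sqrt{1-x}\,(1-3x)$ for $J=\frac32$. The same subtraction at $x=0$ gives
\begin{equation}\label{k2}
\gamma_{12}=4\mathcal S\quad(J=\tfrac12),\qquad
\gamma_{12}=-12\mathcal T-2\mathcal S\quad(J=\tfrac32).
\end{equation}
Since (\ref{k1}) vanishes at $J=0$, the one-body terms are fixed by $\bar\psi\psi$ and $\mathcal G^2$. They are $-3C_F$ for a quark, with $C_F=(N_c^2-1)/2N_c$, and zero for $\mathcal G$. These rules reproduce the known anomalous dimensions $2C_F$ of $\bar\psi\sigma\psi$, $12N_c$ of $\mathcal G^3$, and $10C_F-4N_c$ of $\bar\psi\sigma\mathcal G\psi$.

We now apply $\gamma_{12}$ to each pair of legs of (\ref{V}) and contract the result with the antiinstanton fields.

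\emph{Two quarks.} The $J=1$ part of $w\otimes w$ is symmetric in colour, so $\mathcal T=(1-1/N_c)/2$. Its overlap with $v\otimes v$ is $(\tau^2+\Tr O^2)/2=\tau^2-\Delta$. Hence
\[
\tau^2\ \to\ -4(1-1/N_c)(\tau^2-\Delta).
\]

\emph{Quark and antiquark.} The $J=1$ part is $w_i$. It is in the adjoint representation, so $\mathcal T=1/2N_c$, and its overlap is $h/2$. Hence
\[
X\ \to\ -2h/N_c .
\]

\emph{Two gluons.} Put $r_{ij}=\Tr v_iw_j=\Tr\sigma_iO\sigma_jO^+$. From (\ref{fierz}),
\[
r_{ij}r_{ij}=T^2+8|\Delta|^2,\qquad r_{ij}r_{ji}=h^2-8W+8|\Delta|^2 .
\]
The top component of the $J=2$ part of $w_i\otimes w_j$ is the square of a root vector, so $\mathcal T=1$. The overlap of this part is
\[
\tfrac12(h^2+r_{ij}r_{ji})-\tfrac13r_{ij}r_{ij}=h^2-4W+\tfrac13(4|\Delta|^2-T^2).
\]
The $J=1$ part is antisymmetric in colour, and there $\mathcal T=-\frac12f^{abe}f^{cde}$ by the Jacobi identity. With $[w_i,w_j]=2i\epsilon_{ijk}w_k$, and the same for $v_i$, the matrix element of $\mathcal T$ is $-2h$. Hence
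\[
h^2\ \to\ -12h^2+48W+4T^2-16|\Delta|^2+16h .
\]

\emph{Gluon and quark.} The $J=\frac12$ part of $w_i\otimes w$ is $\frac13w_j\otimes w\sigma_j\sigma_i$. Its overlap is
\[
\tfrac13r_{ij}\Tr O\sigma_j\sigma_i=\tfrac13(\tau T+4\Delta\bar\tau).
\]
Because $w_iw=w\sigma_i$, the $J=\frac32$ part has $\mathcal S=0$. It also has $\mathcal T=\frac12$, so $\gamma_{12}=-6$ on it. The matrix element of $\mathcal S$ is $\frac12\Tr v^+v_iw_iw=\frac32\tau$. Hence
\[
h\tau\ \to\ -6h\tau+2\tau T+8\Delta\bar\tau+6\tau .
\]

The rules for antiquarks are the complex conjugates. Summing over all legs and pairs of legs, we find that $\gamma V$ becomes $(\lambda^2E_2+\lambda E_1+E_0)\,e^{\lambda h}$, where
\begin{align}
E_2&=X^{N_f}\bigl(8h-6h^2+24W+2T^2-8|\Delta|^2\bigr),\nonumber\\
E_1&=4N_fX^{N_f-1}\bigl[(3-3h+T)X+4W\bigr],\label{E}\\
E_0&=-4\Bigl(1-\frac1{N_c}\Bigr)N_f(N_f-1)X^{N_f-2}(X^2-W)
-\frac{2N_f^2}{N_c}hX^{N_f-1}-6N_fC_FX^{N_f}.\nonumber
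\end{align}
Applying (\ref{rule}) to (\ref{run}) and (\ref{evol}) now gives (\ref{main}), with
\begin{equation}\label{Mp}
M'=\av{E_2\chi_{\nu-2}(h)+E_1\chi_{\nu-1}(h)+E_0\chi_\nu(h)} .
\end{equation}

Two consequences of (\ref{E}) can be checked without the renormalization group. At $O=1$ we have $E_2=-72X^{N_f}$ and $E_1=-36N_fX^{N_f}$. So (\ref{evol}) predicts the action $1-6\xi-36\xi^2L$, in units of $1/a$, and a factor $1+18\xi L$ for each flavour.

A concentric pair with this orientation reduces to a double well in $u=\log|x|$ \cite{Yung}, with action $S=\frac3{16}\int du\,[\dot\phi^2+(1-\phi^2)^2]$. Fix the two zeros of $\phi$ a distance $L/2$ apart and minimize. Between the zeros $\dot\phi^2=(1-\phi^2)^2-\varepsilon^2$, and $dS/dL=3\varepsilon^2/32$. The distance is an elliptic integral, with the expansion
\[
L=\Bigl(1+\frac3{16}\varepsilon^2\Bigr)\log\frac{64}{\varepsilon^2}+O(\varepsilon^2),
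\qquad\text{so that}\qquad \varepsilon^2=64\xi\,[1+12\xi L+O(\xi)] .
\]
Integration gives $S=1-6\xi-36\xi^2L+O(\xi^2)$. The two exchanged fermions of each flavour propagate in the lowest partial wave, each with energy $3\phi/2$. They give
\[
\exp\Bigl(-3\int\phi\,du\Bigr)=e^{-3\,\mathrm{arccosh}(1/\varepsilon)}
\propto\xi^{3/2}\,[1+18\xi L+O(\xi)] .
\]
Both predictions are confirmed.

\section{Three colours}

The averages over the region $h>0$ were estimated numerically in \cite{S,FS} for $N_f=3$. For negative $\nu$ we need them in analytic form.

For $N_c=3$ the singular values of $O$ are 1 and $r=|U_{33}|$, and $r$ has density $4r(1-r^2)$. By invariance of the Haar measure we may take $O=Q\,\mathrm{diag}(1,r)$, with $Q$ uniform in $SU(2)$. Write $Q_{11}=\sqrt\omega\,e^{i\vartheta/2}$. Then $\omega\in[0,1]$ and $\vartheta$ are uniform. With $z=re^{i\vartheta}$ and $Y=|1+z|^2$ we have
\[
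X=\omega Y,\qquad T=1+r^2,\qquad|\Delta|^2=T-1,\qquad
W=\omega\,(Tr\cos\vartheta+2r^2),
\]
and the measure is $\frac2\pi(1-|z|^2)\,d^2z\,d\omega$. Since $T=2X-h$, all our averages are combinations of
\[
\mathcal X_k(s)=\av{X^k\chi_s(h)},\qquad \mathcal W_k(s)=\av{WX^k\chi_s(h)} .
\]

Two identities remove the $\omega$ integral. For a function $f(X,T)$ vanishing at $X=0$,
\[
\av{\partial_Xf(X,T)}=\av{f(Y,T)/Y},\qquad
\av{Wf(X,T)}=2\av{(\mathrm{Im}\,z)^2f(Y,T)} .
\]
The first is immediate. For the second, the $\omega$ integral equals $\partial_\vartheta(r\sin\vartheta/Y)\int_0^YXf\,dX$, and one integrates by parts in $\vartheta$.

On the right-hand sides the argument of $\chi_s$ is $2Y-T=|z+2|^2-3$. We call it $y$ and put $z=-2+\sqrt{y+3}\,e^{i\varphi}$. Then $d^2z=\frac12dy\,d\varphi$ and
\begin{gather*}
Y=y+4-2\sqrt{y+3}\cos\varphi,\qquad 1-|z|^2=y+2-2Y,\\
4(\mathrm{Im}\,z)^2=-Y^2+2(y+4)Y-(y+2)^2 .
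\end{gather*}
The disc is $|\varphi|<\alpha$, where we define
\[
D=\sqrt{(6-y)(2+y)},\qquad\alpha=\arctan\frac D{y+6},\qquad\beta=\arctan\frac Dy .
\]
Let $C_k=\int_0^\alpha Y^kd\varphi$ and $\Omega_k=(y+2)C_{k-1}-2C_k$. The two identities become
\begin{align}
\mathcal X_k(s)&=\frac1\pi\int_0^6dy\,\chi_{s+1}\,\Omega_k-\frac k2\,\mathcal X_{k-1}(s+1),\label{Xk}\\
\mathcal W_k(s)&=\frac1\pi\int_0^6dy\,\chi_s
\bigl[-\Omega_{k+3}+2(y+4)\Omega_{k+2}-(y+2)^2\Omega_{k+1}\bigr].\label{Wk}
\end{align}
The integrands are elementary. One has $C_{-1}=\beta/(y+2)$, $C_0=\alpha$ and
\[
kC_k=(2k-1)(y+4)C_{k-1}-(k-1)(y+2)^2C_{k-2}-\tfrac12(1+y/2)^{k-1}D .
\]

The functions $\alpha$, $\beta$ and $D$ vanish at $y=6$, and
\[
\alpha'=-\frac{y}{2(y+3)D},\qquad\beta'=-\frac{y+6}{2(y+3)D},\qquad D'=\frac{2-y}{D}.
\]
One integration by parts therefore reduces (\ref{Xk}) and (\ref{Wk}) to
\[
I(\sigma)=\int_0^6\frac{y^\sigma dy}{D},\qquad J(\sigma)=\int_0^6\frac{y^\sigma dy}{(y+3)D}.
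\]
These are continued to negative $\sigma$ by
\[
12\sigma I(\sigma-1)=(\sigma+1)I(\sigma+1)-(4\sigma+2)I(\sigma),\qquad
3J(\sigma)=I(\sigma)-J(\sigma+1).
\]

For $N_f=3$ we need $\chi_0=\theta$, $\chi_{-1}=\delta$ and $\chi_{-2}=\delta'$. The starting values are $I(0)=2\pi/3$, $I(1)=4\pi/3+2\sqrt3$ and $J(0)=\pi/9$. We find
\begin{gather}
M=\frac{474\sqrt3}{5\pi}-\frac{16287}{320}=1.36910,\qquad
\mathcal W_1(0)=\frac{355}{12}-\frac{264\sqrt3}{5\pi}=0.47317,\nonumber\\
M'=\frac{540817}{30}-\frac{819872\sqrt3}{25\pi}=-53.532 .\label{exact}
\end{gather}
The first number is the exact value of the estimate 1.37 in \cite{S}.

For $N_f=4,5$ the starting values follow by expanding around $y=6$:
\[
\bigl\{I(\sigma),\,9J(\sigma)\bigr\}=\sqrt{\frac\pi8}\,
\frac{6^{\sigma+1/2}\,\Gamma(\sigma+1)}{\Gamma(\sigma+3/2)}\,\bigl\{S_I,\,S_J\bigr\},\qquad
S_{I,J}(\sigma)=\sum_{k\ge0}\frac{(1/2)_k\,c^{I,J}_k}{(\sigma+3/2)_k}.
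\]
Here $c_k^I$ and $c_k^J$ are the Taylor coefficients of $(1-3x/4)^{-1/2}$ and $(1-3x/4)^{-1/2}(1-2x/3)^{-1}$. There are strong cancellations in $\Omega_k$, so we list the sums to ten decimals:
\[
\begin{array}{c|ccc}
\sigma&S_I(\sigma)&S_I(\sigma-1)&S_J(\sigma)\\ \hline
31/6&1.0319682267&1.0384691822&1.0958643094\\
13/3&1.0372098633&1.0462814542&1.1129161292
\end{array}
\]
Write (\ref{main}) as $\Pi_n=KM\,\Gamma(n+12+\nu)\,[1+c\log n/n+O(1/n)]$. The recurrences give
\[
\begin{array}{c|c|ccc|cc}
N_f&\nu&M&\av{WX^{N_f-2}\chi_\nu}&\av{TX^{N_f-1}\chi_\nu}&KM&c\\ \hline
3&0&1.3691&0.4732&1.1127&479&-2.45\\
4&-11/6&-0.1879&-0.0785&-0.2022&-37.4&6.89\\
5&-11/3&-0.1893&-0.0176&0.0262&-24.8&-36.0
\end{array}
\]
The singularity is thus present for four and five flavours, with the opposite sign to the three-flavour case. For three flavours
\begin{equation}
\Pi_n=479\,(n+11)!\,\Bigl[1-2.45\,\frac{\log n}{n}+O\Bigl(\frac1n\Bigr)\Bigr].
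\end{equation}
The factor $(1-9\log n/n)^{22/9}$ of \cite{S} corresponds to $c=-22$. The anomalous dimension adds $19.55$ and cancels most of it. (The prefactor 176 of \cite{S} is smaller than ours by a factor $e$, owing to the constant $A$, which was corrected in \cite{FS}.)

\section{Imaginary parts}

Widths and cross sections are given by $\mathrm{Im}\,\Pi$ at $q^2=-s-i0$. A term $\Gamma(n+4N_c+\nu)$ in the coefficients corresponds to an ambiguity of the Borel integral proportional to $a^{-4N_c-\nu}e^{-1/a}$. With two-loop running, the ambiguity of $\Pi/q^4$ is proportional to
\[
(q^2)^{-b}\,a^{-\kappa}\,[1+c\,a\log(1/a)+O(a)],\qquad\kappa=4N_c+\nu-b'/b .
\]
On continuation the first factor acquires the phase $e^{i\pi b}$, and $1/a$ is shifted by $-i\pi b+O(a)$. For non-integer $b$, the coefficients of $\mathrm{Im}\,\Pi/s^2$ in powers of $a(\sqrt s)$ are therefore
\begin{equation}\label{im}
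(\mathrm{Im}\,\Pi)_n=\sin(\pi b)\,\Pi_n\,[1+O(1/n)] .
\end{equation}
For integer $b$ the imaginary part comes only from the shift, as in \cite{S}, and
\[
(\mathrm{Im}\,\Pi)_n=(-1)^{b+1}\pi b\kappa\,KM\,\Gamma(n+4N_c+\nu-1)
\Bigl[1+\frac{\kappa-1}{\kappa}\,c\,\frac{\log n}n+O\Bigl(\frac1n\Bigr)\Bigr].
\]
For $N_f=5$ the correlator (\ref{corr}) describes Higgs decay to gluons in the limit of a heavy top quark. In this case
\[
(\mathrm{Im}\,\Pi)_n=21.5\;\Gamma(n+25/3)\,[1-36.0\log n/n+O(1/n)] .
\]

Finally we turn to electromagnetic currents, for which $R_{e^+e^-\to hadrons}=12\pi\,\mathrm{Im}\,\Pi_V=\sum R_na^n$. The integrand at small $\xi$ was calculated in \cite{Balitsky} and in \cite{FS}, Eqs.~(31) and (32). Its derivation does not use $N_f\le N_c$. It has the form (\ref{lead}), with $Kq^4$ and $X^{N_f}$ replaced by
\begin{align*}
K_V&=-\frac{\pi^2}3\,4^{b+N_f-2N_c-2}A^2\,\frac{\Gamma^2(b-1)\Gamma^2(b-2)}{\Gamma(2b-2)},\\
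f_V&=\Bigl(4WX^{N_f-2}-\frac{2b-4}{2b-1}X^{N_f}\Bigr)\sum e_f^2
+\bigl(2TX^{N_f-1}-4WX^{N_f-2}\bigr)\Bigl(\sum e_f\Bigr)^2 .
\end{align*}
We have written the determinant structure of \cite{FS} in the phase-invariant form $\mathrm{Re}\,(\Delta/\tau^2)=W/X^2$. As a check, for three flavours (\ref{exact}) gives $\av{f_V\theta(h)}=0.5101$, against the numerical value 0.510 of \cite{FS}.

The weight $f_V$ is smooth on the group, so Section 3 applies without change. Together with (\ref{im}) it gives, for non-integer $b$,
\[
R_n=12\pi\sin(\pi b)\,K_V\,\av{f_V\chi_\nu(h)}\,\Gamma(n+4N_c+\nu)\,[1+O(\log n/n)] .
\]
For three colours, in the $\overline{\rm MS}$ scheme, the pair-induced coefficients are
\begin{align}
N_f=4:\qquad R_n&\simeq\Bigl[1.072\sum e_f^2+0.599\Bigl(\sum e_f\Bigr)^2\Bigr]\,\Gamma(n+61/6),\\
N_f=5:\qquad R_n&\simeq\Bigl[0.4065\sum e_f^2+0.630\Bigl(\sum e_f\Bigr)^2\Bigr]\,\Gamma(n+25/3).\label{R5}
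\end{align}
Vector currents change the spin structure of the vertex (\ref{V}), so the coefficient $c$ does not carry over to $R_n$, and we have not calculated its analogue.

For massless quarks the non-singlet vector and axial correlators coincide in perturbation theory. The first term of (\ref{R5}), with $e_f^2$ replaced by the sum of the squared vector and axial couplings, is therefore the pair-induced asymptotics of the non-singlet part of $\Gamma_{Z\to hadrons}$.

\end{document}
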